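# Uniformly Valid Tests Based on Two-Way Clustered Panel Data with No Loss of Power in Gaussian Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under two-way clustering, the sample mean need not be asymptotically normal, and its limiting distribution cannot be estimated uniformly. We construct two-sided tests and confidence intervals that are asymptotically valid uniformly over all two-way clustered models satisfying a fourth moment bound. The first construction reweights rows and columns and uses the ordinary normal critical value. A principal components correction makes it equivalent to the known-variance interval whenever the leading interaction effects are negligible. A closed-form version has no tuning parameter and achieves this equivalence along every sequence for which the mean is asymptotically normal. The proofs rest on a finite sample inequality: in any dimension, the likelihood ratio statistic for a bilinear form of two independently observed Gaussian mean vectors is stochastically dominated by $\chi^2_1$. Serially dependent time effects are also covered.

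## 1. Introduction

Inference with clustering by both unit and period is standard in the analysis of panels: see Cameron, Gelbach and Miller (2011), Thompson (2011), MacKinnon, Nielsen and Webb (2021) and Chiang, Hansen and Sasaki (2024). The usual tests require asymptotic normality. Menzel (2021) shows that normality fails when interactions between unit and time effects matter, and that no estimator of the limiting distribution is uniformly consistent.

The available remedies give up either uniformity or power. Menzel's conservative bootstrap is uniformly valid, but it is conservative even with independent observations. His other procedures are exact only pointwise or on subclasses. Davezies, D'Haultfœuille and Guyonvarch (2025, hereafter DDG) use the largest of three standard errors. Their test is exact in Gaussian regimes and uniformly valid on a restricted class of models. Chiang, Matsushita and Otsu (2021) develop empirical likelihood methods for the Gaussian regimes. Hounyo and Lin (2026) give a bootstrap for all regimes but one, together with impossibility results for the remaining one. In that regime, main effects and interactions contribute at the same order.

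These results leave open whether one test can be valid uniformly over all regimes and lose nothing when the mean is asymptotically normal. The aim of this paper is to show that it can. To our knowledge, the tests below are the first with both properties.

Our approach is related to the work of Akgun, Pirotte, Urga and Yang (2020, hereafter APUY) on forecast comparisons. They average a panel over one index, so that dependence along that index need not be modelled. They also split the variance into a principal components part and a diagonal remainder. Their unit means and factor loadings are fixed, so the present problem does not arise for them. We treat units as sampled and average in both directions. The principal components then carry all the non-normality, while the remainder behaves as Gaussian noise.

This reduces the problem to inference on a bilinear form of two Gaussian mean vectors. We show that the likelihood ratio test with the $\chi_1^2$ critical value is valid for such a form in every dimension. Curvature-based critical values for related problems are due to Andrews and Mikusheva (2016). Bei and Navjeevan (2026) give conditions under which the $\chi^2_1$ value remains valid with two parameters, and use a bootstrap otherwise. Our planar lemma and its comparison of circles should be credited to their work, although we prove the version we need. The reduction from arbitrary dimension to the plane is in the spirit of the localization argument of Klartag (2018).

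Section 2 presents the framework. Section 3 contains the intervals and their properties. Section 4 explains how to compute them, and Section 5 concludes. Two appendices contain a counterexample for existing tests and the proofs.

**Notation.** The Euclidean norm is $|\cdot|$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We write $x_+=\max(x,0)$ and $m=\min(n,T)$. The standard normal distribution function is $\Phi$, and $c=\Phi^{-1}(1-\alpha/2)$. Limits are taken as $m\to\infty$, with no restriction on $n/T$.

## 2. Testing Framework and the Hypothesis

For units $i=1,\dots,n$ and periods $t=1,\dots,T$, we observe
$$Y_{it}=F(\chi_i,\gamma_t,\varepsilon_{it}). \tag{1}$$
The latent variables are mutually independent, and identically distributed within each of the three families. This is the Aldous–Hoover form of a dissociated, separately exchangeable array (Kallenberg, 2005). The function $F$ is unknown and may change with $(n,T)$.

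Let $\theta=\mathrm EY_{it}$ and write
$$Y_{it}=\theta+a_i+b_t+u_{it},\qquad a_i=\mathrm E(Y_{it}\mid\chi_i)-\theta,\qquad b_t=\mathrm E(Y_{it}\mid\gamma_t)-\theta .$$
The sample mean $\bar Y$ has variance $V=\mathrm Ea_i^2/n+\mathrm Eb_t^2/T+\mathrm Eu_{it}^2/(nT)$.

**Assumption 1.** For a fixed constant $\kappa$, we have $0<V<\infty$ and
$$\frac{\mathrm Ea_i^4}{n^2}+\frac{\mathrm Eb_t^4}{T^2}+\frac{\mathrm Eu_{it}^4}{n^2T^2}\le\kappa V^2 .$$

This holds if each nonzero component has kurtosis at most $\kappa$. The relative sizes of the components are unrestricted, and $\kappa$ need not be known. We denote by $\mathcal F_{nT}$ the class of models satisfying Assumption 1.

The interaction has the singular value expansion
$$\frac{\mathrm E(u_{it}\mid\chi_i,\gamma_t)}{\sqrt{nT}}=\sum_{k\ge1}\lambda_k\varphi_k(\chi_i)\psi_k(\gamma_t),\qquad\lambda_1\ge\lambda_2\ge\dots\ge0,$$
where $(\varphi_k)$ and $(\psi_k)$ are orthonormal and centered. We impose no condition on its rank or on the decay of the $\lambda_k$. We call a sequence of models a *Gaussian regime* if $\lambda_1^2/V\to0$. Theorem 3 justifies the name.

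**The null hypothesis and the alternative.** We test $H_0:\theta=\theta_0$ against $H_1:\theta\ne\theta_0$, rejecting when $\theta_0$ lies outside a confidence interval. Table 1 summarizes the intervals.

**Table 1: Proposed intervals**

| Interval | Construction | Uniformly valid | Equivalent to $\bar Y\pm c\sqrt V$ |
|---|---|---|---|
| $I^{(1)}$ | Reweighting | Yes | Not in every Gaussian regime |
| $I^{(2)}$ | Reweighting with $K$ principal components | Yes | If $\sum_{k\le K}\lambda_k^2/V\to0$ and $K/m\to0$ |
| $I^{(3)}$ | Closed form | Yes | In every Gaussian regime |

## 3. The Confidence Intervals and Their Asymptotic Properties

### 3.1. The limit problem: a bilinear form of Gaussian means

Call a function *bi-affine* if it has the form $\vartheta(x,y)=p'x+q'y+x'\Lambda y$, where $x$ and $y$ have arbitrary finite dimensions.

**Theorem 1.** *Let $\vartheta$ be bi-affine and $X\sim N(\mu,I)$. For every $\mu$ and every $c>0$,*
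$$P\big(\vartheta(\mu)\in\{\vartheta(X+h):|h|\le c\}\big)\ge2\Phi(c)-1 .$$

Equivalently, the likelihood ratio statistic for the hypothesis $\vartheta(\mu)=\vartheta_0$ is stochastically dominated by $\chi_1^2$ under the null. Equality holds for nonzero linear $\vartheta$, so the critical value cannot be lowered.

To prove the theorem, we condition on all but one direction of each block. The two directions are chosen in turn so that the conditional mean stays on the null surface. This leaves a hyperbola in the plane, which we compare with a straight line.

### 3.2. Intervals for the panel mean

Let $\bar Y_{i\cdot}$ and $\bar Y_{\cdot t}$ be the row and column means. Define vectors $r,s$ and a matrix $M$ by
$$r_i=\frac{\bar Y_{i\cdot}-\bar Y}{n},\qquad s_t=\frac{\bar Y_{\cdot t}-\bar Y}{T},\qquad M_{it}=\frac{Y_{it}-\bar Y_{i\cdot}-\bar Y_{\cdot t}+\bar Y}{nT}.$$
Let $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ be the singular values of $M$, and put
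$$\hat G=|r|^2+|s|^2,\qquad\hat V=\hat G-\|M\|_F^2 .$$
Here $|s|^2$ is the variance estimator based on cross-sectional averages used by Driscoll and Kraay (1998) and APUY, without lags. Up to negligible terms, $\hat V$ is the usual two-way estimator.

**Intervals based on reweighting.** Give cell $(i,t)$ the weight $(1+x_i)(1+y_t)/(nT)$, where $\sum_ix_i=\sum_ty_t=0$. The weighted mean is $\bar Y+r'x+s'y+x'My$. Our first interval is
$$I^{(1)}=\{\bar Y+r'x+s'y+x'My:\ |x|^2+|y|^2\le c^2\}.$$
This is a product-weight version of Euclidean likelihood (Owen, 2001). It counts the variance of $u_{it}$ twice, once in $r$ and once in $s$.

**Intervals based on principal components.** We now remove the double counting for the part of $M$ left after extracting $K$ principal components. Let $\hat R_K=\sum_{k>K}\hat\lambda_k^2$ and $\nu_0=\max\{\hat\lambda_1,\hat G^{1/2}/(2c)\}$. For $\nu>\nu_0$, define
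$$Q_\pm(\nu)=\max_{x,y}\Big\{\pm(r'x+s'y+x'My)-\frac\nu2(|x|^2+|y|^2)\Big\}.$$
Set
$$D_\pm=\Big[\inf_{\nu>\nu_0}\Big\{\frac{\nu c^2}2+Q_\pm(\nu)-\frac{\hat R_K}{2\nu}\Big\}\Big]_+,\qquad I^{(2)}=[\bar Y-D_-,\ \bar Y+D_+]. \tag{2}$$
When $K=m$, we have $\hat R_K=0$ and $I^{(2)}=I^{(1)}$ by Lagrangian duality.

**Assumption 2.** $K=K_{nT}\le m$ is non-random and $K\to\infty$.

The true number of factors is not estimated and may be infinite.

**Intervals without a tuning parameter.** Let $C_c=c/\min\{\Phi'(c+1/8),\,1/8\}$ and
$$I^{(3)}=\bar Y\pm\Big\{c\,\hat V_+^{1/2}+\frac{c^2}{2}\hat\lambda_1+C_c\,\hat\lambda_1^{1/2}\hat G^{1/4}\Big\}.$$

**Theorem 2.** *Let $I$ be $I^{(1)}$, or $I^{(2)}$ under Assumption 2, or $I^{(3)}$ with $\alpha\le0.3$. Then*
$$\liminf_{m\to\infty}\ \inf_{F\in\mathcal F_{nT}}P(\theta\in I)\ge1-\alpha .$$
*Moreover, $\mathrm ED_\pm\le(\sqrt2\,c+c^2/2)\sqrt V$ in every finite sample.*

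The last bound shows that $I^{(1)}$ and $I^{(2)}$ shrink at the rate $\sqrt V$ in all regimes.

**Theorem 3.** *Consider any sequence of models satisfying Assumption 1.*

*(i) $(\bar Y-\theta)/\sqrt V\overset d\to N(0,1)$ if and only if $\lambda_1^2/V\to0$.*

*(ii) In that case, the endpoints of $I^{(3)}$ are $\bar Y\pm c\sqrt V\{1+o_p(1)\}$.*

*(iii) The same is true of $I^{(2)}$ if $K\ge1$, $K/m\to0$ and $\sum_{k\le K}\lambda_k^2/V\to0$.*

In cases (ii) and (iii), the test has limiting size $\alpha$ and the local power of the test that knows $V$. The condition on the $\lambda_k$ in (iii) holds for every fixed $F$ with an asymptotically normal mean, including independent data.

The interval $I^{(3)}$ answers the question of the Introduction in full. Its constant is large, about 43 at the 5% level, so $I^{(2)}$ is the version intended for applications.

**Comparison with the test of DDG.** Up to negligible terms, DDG use the squared standard error $\max(|r|^2,|s|^2,\hat V)$ with the critical value $c$. Their restriction on the class of models cannot be dropped.

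**Proposition 1.** *There is a sequence of models satisfying Assumption 1 with $\kappa=2$ along which this test has limiting null rejection probability above 5.3% at the 5% level, and above 3.6% at the 1% level. The same holds for the usual test based on $\hat V_+$.*

### 3.3. Special cases and extensions

**Serially dependent time effects.** Keep (1) with i.i.d. $\chi_i$. Let $(\gamma_t)_t$ and $(\varepsilon_{1t})_t,\dots,(\varepsilon_{nt})_t$ be strictly stationary processes, independent of each other and of the $\chi_i$. Suppose the last $n$ processes have a common law. Let $\beta(\cdot)$ be the absolute regularity coefficient of $t\mapsto(\gamma_t,\varepsilon_{1t},\dots,\varepsilon_{nt})$.

Take $T^*$ blocks of equal length, separated by $h$ omitted periods, and form the $n\times T^*$ array of block means. If the blocks were independent, this array would follow a model $F^*$ of the form (1).

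**Corollary 1.** *Suppose $F^*$ satisfies Assumption 1, $\min(n,T^*)\to\infty$ and $T^*\beta(h+1)\to0$ uniformly. Then the limit statements of Theorems 2 and 3 hold for the array of block means, with $V$ and $\lambda_k$ computed from $F^*$.*

Indeed, the joint law of the blocks is within total variation distance $(T^*-1)\beta(h+1)$ of that of independent blocks (Eberlein, 1984).

**Products of estimated coefficients.** Theorem 1 applies after whitening to two independent Gaussian estimators with known covariance matrices. In the Gaussian mediation model, the profile likelihood interval for the total indirect effect therefore has at least nominal coverage, for any number of mediators.

## 4. Guidelines for Empirical Applications

The interval $I^{(2)}$ is obtained in three steps.

**Step A**: *Choice of columns.* If periods are serially dependent, replace them by block means as in Corollary 1.

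**Step B**: *Principal components.* Compute $r$, $s$ and the singular value decomposition of $M$. Let $\tilde r_k$ and $\tilde s_k$ be the coordinates of $r$ and $s$ along the $k$th left and right singular vectors. The choice $K=\lceil\log m\rceil$ satisfies Assumption 2 and $K/m\to0$.

**Step C**: *Testing.* Carry out the two one-dimensional minimizations in (2), using
$$Q_\pm(\nu)=\frac{\hat G}{2\nu}+\sum_k\frac{\hat\lambda_k^2(\tilde r_k^2+\tilde s_k^2)\pm2\nu\hat\lambda_k\tilde r_k\tilde s_k}{2\nu(\nu^2-\hat\lambda_k^2)} .$$
Reject $H_0$ if $\theta_0\notin I^{(2)}$.

## 5. Conclusions

Uniform validity under two-way clustering is compatible with exact size and full local power whenever the mean is asymptotically normal. The reason is that the non-normal part of the problem is bilinear, and the likelihood ratio for a bilinear form obeys the $\chi_1^2$ bound.

The results concern two-sided inference on a scalar mean with two clustering dimensions. The intervals may be conservative outside Gaussian regimes. Joint hypotheses, further clustering dimensions and simulation evidence are not covered here.

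# Appendices

## Appendix A. Failure of Existing Tests: An Example

**Proof of Proposition 1.** Let $\chi_i$ and $\gamma_t$ be standard normal, and set
$$Y_{it}=(\chi_i+1.5/\sqrt n)(\gamma_t+1.5/\sqrt T).$$
Assumption 1 holds, since its left-hand side equals $39.375/(nT)^2$ and $V=5.5/(nT)$.

The variables $X_1=\sqrt n\,\bar\chi+1.5$ and $X_2=\sqrt T\,\bar\gamma+1.5$ are independent $N(1.5,1)$. We have $\sqrt{nT}(\bar Y-\theta)=X_1X_2-2.25$ and
$$nT\,(|r|^2,\ |s|^2,\ \hat V)=(X_2^2,\ X_1^2,\ X_1^2+X_2^2-1)+o_p(1).$$

Suppose $|X_1|,|X_2|\le d\le1$. Then the limiting standard error, multiplied by $\sqrt{nT}$, is at most $d$, while $|X_1X_2-2.25|\ge2.25-d^2$. Both tests therefore reject if $2.25-d^2>cd$. This holds for $d=0.8$ at the 5% level and for $d=0.68$ at the 1% level. The probability of the square is $\{\Phi(d-1.5)-\Phi(-d-1.5)\}^2$, which exceeds 0.053 and 0.036, respectively. ∎

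## Appendix B. Proofs

The Hessian $\mathcal A$ of a bi-affine function has largest eigenvalue $\|\mathcal A\|=\|\Lambda\|$. Write the function as $\vartheta(h)=g'h+h'\mathcal Ah/2$, and let $h_*$ maximize it over $|h|\le c$. The optimality conditions (Moré and Sorensen, 1983) give a number $\nu\ge\|\mathcal A\|$ with $(\nu I-\mathcal A)h_*=g$ and $\nu(c-|h_*|)=0$. Since $\vartheta(h)-\nu|h|^2/2$ is concave and stationary at $h_*$,
$$\vartheta(h)\le\vartheta(h_*)+\frac\nu2(|h|^2-c^2)\ \text{ for all }h,\qquad|g|\le2\nu c. \tag{3}$$
Applied to the data, (3) shows that the optimal multiplier is at least $\nu_0$. Together with weak duality, this gives $I^{(2)}=I^{(1)}$ when $\hat R_K=0$.

We first state four lemmas on Gaussian problems. In them, $f(x,y)=p'x+q'y+x'\Lambda y$, and $Z=(Z_x,Z_y)$ is standard normal.

**Lemma 1.** *Let $\mathcal R(c)=\max_{|h|\le c}\vartheta(h)$. If $c/2\le c'<c$, then $\mathcal R(c)\ge\mathcal R(c')+|g|(c-c')/4$.*

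**Lemma 2.** *Let $f_0(z)=p_0z_1+q_0z_2+\lambda_0z_1z_2$, and let $z$ be standard normal in $\mathbb R^2$. With probability at least $2\Phi(c)-1$, $f_0$ has a zero within distance $c$ of $z$.*

**Lemma 3.** *One can write $Z=Z^\circ+(z_1e_1,z_2e_2)$ so that the following hold. The vector $e_1$ is a fixed unit vector with $p\in\mathbb Re_1$, and $e_2$ is a unit vector determined by $Z^\circ$. The pair $z$ is standard normal and independent of $Z^\circ$. For all scalars $x,y$,*
$$f\big(Z^\circ+(xe_1,ye_2)\big)=p_0x+q_0y+\lambda_0xy,$$
*where the coefficients are determined by $Z^\circ$ and $|\lambda_0|\le\|\Lambda\|$.*

**Lemma 4.** *Put $G=|\nabla f(Z)|^2$, $H=\|\Lambda\|_F^2$ and $\lambda=\|\Lambda\|$. For $c\ge1$, with probability at least $2\Phi(c)-1$,*
$$|f(Z)|\le w_c:=c\,(G-H)_+^{1/2}+c^2\lambda/2+C_c\,\lambda^{1/2}G^{1/4}.$$

**Proof of Lemma 1.** We may assume $g\ne0$. Take $h_*$ and $\nu$ for the radius $c'$, so that $\nu>0$ and $|h_*|=c'$. With $\epsilon=c/c'-1\le1$,
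$$\vartheta\big((1+\epsilon)h_*\big)-\vartheta(h_*)=\epsilon\nu c'^2+\frac{\epsilon^2}2h_*'\mathcal Ah_*\ge\frac{\epsilon\nu c'^2}2\ge\frac{|g|(c-c')}4.\qquad∎$$

**Proof of Lemma 2.** The case $\lambda_0=0$ is immediate, so let $\lambda_0\ne0$. The origin is a zero of $f_0$, so only radii $|z|=R>c$ matter. Put
$$\rho=\sqrt{R^2-c^2},\qquad\delta=\arcsin(c/R),\qquad\beta=\pi/2-\delta .$$
Let $E_\pm$ be the set of angles $\phi$ for which $\pm f_0>0$ on the whole closed disc of radius $c$ centered at $Re^{i\phi}$. For the function $z_1$, these two sets have total measure $4\beta$. It suffices to prove
$$|E_+|+|E_-|\le4\beta=2\pi-4\delta. \tag{4}$$

Let $S_\pm=\{\phi:\pm f_0(\rho e^{i\phi})>0\}$. On a circle, $f_0$ contains only the frequencies 1 and 2. Its values at $\phi$, $\phi+2\pi/3$ and $\phi+4\pi/3$ thus sum to zero, so $|S_\pm|\le4\pi/3$.

The disc centered at $Re^{i\phi}$ contains $\rho e^{i\phi'}$ whenever $|\phi'-\phi|\le\delta$. Hence $E_\pm+[-\delta,\delta]\subset S_\pm$, and $|E_\pm|\le|S_\pm|-2\delta$ whenever $E_\pm$ is nonempty.

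If both sets are nonempty, (4) follows because $S_+$ and $S_-$ are disjoint. Otherwise we may assume that only $E_-$ is nonempty. If $\delta\le\pi/3$, then $|E_-|\le4\pi/3-2\delta\le2\pi-4\delta$.

It remains to treat $\beta<\pi/6$. Let $z=Re^{i\phi}$ with $\phi\in E_-$. Apply (3) to $h\mapsto f_0(z+h)-f_0(z)$. As $f_0<0$ on the disc, there is $\nu\ge|\lambda_0|$ such that
$$\Pi(w)=\frac\nu2(|w-z|^2-c^2)-f_0(w)\ge0\quad\text{for all }w .$$
The Hessian of $\Pi$ is at most $2\nu I$, so $|\nabla\Pi(0)|^2\le4\nu\Pi(0)=2\nu^2\rho^2$. This says that
$$|z+(p_0,q_0)/\nu|\le\sqrt2\,\rho=\sqrt2\,R\sin\beta<R .$$
Thus $(p_0,q_0)\ne0$, and the angle between $z$ and $-(p_0,q_0)$ is acute, with sine at most $\sqrt2\sin\beta\le\sin2\beta$. So $E_-$ lies in an arc of length $4\beta$, which proves (4). ∎

**Proof of Lemma 3.** Choose a unit vector $e_1$ with $p\in\mathbb Re_1$. Put $z_1=e_1'Z_x$ and $Z_x^\circ=Z_x-z_1e_1$. Next choose a unit vector $e_2$, measurably in $Z_x^\circ$, with $q+\Lambda'Z_x^\circ\in\mathbb Re_2$. Put $z_2=e_2'Z_y$ and $Z_y^\circ=Z_y-z_2e_2$.

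Given $Z_x^\circ$, the variables $z_1$, $z_2$ and $Z_y^\circ$ are independent, and the first two are standard normal. Also
$$f(Z^\circ)=p'Z_x^\circ+(q+\Lambda'Z_x^\circ)'Z_y^\circ=0 .$$
Expanding $f$ gives the claim, with $\lambda_0=e_1'\Lambda e_2$. ∎

**Proof of Theorem 1.** The function $f(h)=\vartheta(\mu+h)-\vartheta(\mu)$ is bi-affine. Put $Z=X-\mu$, condition on $Z^\circ$ from Lemma 3, and apply Lemma 2. With probability at least $2\Phi(c)-1$, $f$ has a zero within distance $c$ of $Z$. ∎

**Proof of Lemma 4.** The case $\lambda=0$ is immediate. Otherwise rescale so that $\mathrm EG=|p|^2+|q|^2+2H=1$. Then $H\le1/2$ and $\mathrm{Var}(G)\le4\lambda^2$. Write $\omega=c/C_c\le1/8$.

*Case $\lambda\ge\omega^2$.* By Theorem 1, $|f(Z)|\le c\sqrt G+c^2\lambda/2$ with the required probability. Since $H\le\lambda^2/\omega^4$,
$$\sqrt G-(G-H)_+^{1/2}\le\min(\sqrt G,\ H/\sqrt G)\le G^{1/4}H^{1/4}\le G^{1/4}\lambda^{1/2}/\omega ,$$
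which gives the claim.

*Case $\lambda<\omega^2$.* Put $c_1=c+\sqrt\lambda$. By Lemmas 2 and 3, with probability at least $2\Phi(c_1)-1$,
$$|f(Z)|\le c_1\sqrt\Gamma+c_1^2\lambda/2,$$
where $\Gamma$ is the squared gradient of $f$ at $Z$ in the two directions $e_1,e_2$.

Since $p\in\mathbb Re_1$, we have $\Gamma\le G-N$ with $N=|(I-e_1e_1')\Lambda Z_y|^2$. Here $\mathrm EN\ge H-\lambda^2$ and $\mathrm{Var}(N)\le2\lambda^2H\le\lambda^2$. By Chebyshev's inequality,
$$N\ge H-\lambda^2-\sqrt\lambda\quad\text{and}\quad|G-1|\le1/4$$
except with probability at most $\lambda+64\lambda^2\le2\lambda$. This loss is covered by $2\Phi(c_1)-2\Phi(c)\ge2\omega\sqrt\lambda\ge2\lambda$.

On the intersection of these events, $G-H\ge1/4$, so $\sqrt\Gamma\le\sqrt{G-H}+\lambda^2+\sqrt\lambda$. Using $c\ge1$ and $\lambda\le1/64$,
$$|f(Z)|\le c\sqrt{G-H}+c^2\lambda/2+3c\sqrt\lambda .$$
Finally, $C_cG^{1/4}\ge8c(3/4)^{1/4}>3c$. ∎

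**The approximating Gaussian model.** Consider a sequence of models satisfying Assumption 1, rescaled so that $V=1$. Put
$$A_i=a_i/\sqrt n,\qquad B_t=b_t/\sqrt T,\qquad U_{it}=u_{it}/\sqrt{nT},\qquad W(\chi_i,\gamma_t)=\mathrm E(U_{it}\mid\chi_i,\gamma_t).$$
Then $\mathrm EA^2+\mathrm EB^2+\mathrm EU^2=1$, and each fourth moment is at most $\kappa$. Let $p_k=\mathrm EA\varphi_k$ and $q_k=\mathrm EB\psi_k$. Pass to a subsequence along which the three second moments and all $\lambda_k,p_k,q_k$ converge. We use the same letters for the limits.

If finitely many limits $\lambda_k$ are positive, let $J\ge0$ be their number. Otherwise, let $J$ be finite and send $J\to\infty$ after $m\to\infty$. In both cases the limit $\lambda_{J+1}$ is zero or tends to zero. Call a term $e$ *negligible* if, for each $\epsilon>0$, $\limsup_mP(|e|>\epsilon)$ is zero in the first case and tends to zero with $J$ in the second.

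Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_J)$, $H=\|\Lambda\|_F^2$ and $\sigma^2=1-H-\sum_{k\le J}(p_k^2+q_k^2)$. Define
$$f(x_0,x,y)=\sigma x_0+\sum_{k\le J}(p_kx_k+q_ky_k+\lambda_kx_ky_k),$$
which is bi-affine in $(x_0,x)$ and $y$. Let $Z=(Z_0,Z_x,Z_y)$ be standard normal. For $k\le J$, put
$$\xi_k=n^{-1/2}\sum_i\varphi_k(\chi_i),\qquad\eta_k=T^{-1/2}\sum_t\psi_k(\gamma_t).$$

**Lemma 5.** *There are matrices $P_1$ ($n\times J$) and $P_2$ ($T\times J$) with orthonormal columns such that the following hold, where $g^\perp=(r-P_1P_1'r,\ s-P_2P_2's)$.*

*(i) For fixed $J$, up to $o_p(1)$ terms,*
$$P_1'r=p+\Lambda\eta,\qquad P_2's=q+\Lambda\xi,\qquad P_1'MP_2=\Lambda,\qquad\|M\|_F^2=\mathrm EU^2 .$$

*(ii) The terms $\|M-P_1\Lambda P_2'\|$ and $|g^\perp|^2-(\sigma^2+\mathrm EU^2-H)$ are negligible.*

*(iii) For fixed $J$, along a further subsequence, $(\bar Y-\theta,\xi,\eta)\overset d\to(f(Z)+e,Z_x,Z_y)$. Here $\mathrm E|e|\le C\lambda_{J+1}^{1/2}$ for an absolute constant $C$.*

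**Proof of Lemma 5.** Since $\lambda_k^2\varphi_k^2\le\mathrm E(W^2\mid\chi)$, we have $\mathrm E\varphi_k^4\le\kappa/\lambda_k^4$, and likewise for $\psi_k$. These moments are bounded for $k\le J$. The matrices $(\varphi_k(\chi_i)/\sqrt n)$ and $(\psi_k(\gamma_t)/\sqrt T)$ therefore have Gram matrices tending to $I_J$ in probability. Let $P_1,P_2$ be their orthonormalizations, which differ from them by $o_p(1)$.

*The matrix $M$.* It is obtained by doubly centering $U/\sqrt{nT}$. The centering has expected squared Frobenius norm at most $1/n+1/T$. An average over cells of a function of $(\chi_i,\gamma_t,\varepsilon_{it})$ has variance at most $1/n+1/T$ times its second moment. Applying this to $U^2$ and to $U\varphi_k\psi_l$ gives the last two claims in (i).

Let $U^\perp=U-\sum_{k\le J}\lambda_k\varphi_k\psi_k$, which has a bounded fourth moment for fixed $J$. In the expansion of $\mathrm{tr}(U^\perp U^{\perp\prime})^2$, each term with two distinct rows and two distinct columns has mean $\sum_{k>J}\lambda_k^4$. The other terms form a fraction at most $1/n+1/T$ of the total. Hence
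$$\mathrm E\|U^\perp/\sqrt{nT}\|^4\le\lambda_{J+1}^2+o(1),$$
which gives the first claim in (ii).

*Row and column means.* Let $\varrho_i=A_i+T^{-1/2}\sum_tU_{it}$, so that $r_i=(\varrho_i-\bar\varrho)/\sqrt n$. Conditioning on $\chi_i$ shows that $\mathrm E\varrho_i^4$ is bounded. Given $\mathcal G=\sigma(\gamma_1,\dots,\gamma_T)$, the pairs $(\varrho_i,\chi_i)$ are i.i.d., with
$$\mathrm E(\varrho_i\mid\mathcal G)=0,\qquad\mathrm E(\varrho_i\varphi_k(\chi_i)\mid\mathcal G)=p_k+\lambda_k\eta_k .$$
Put $\varrho_i^\perp=\varrho_i-\sum_{k\le J}(p_k+\lambda_k\eta_k)\varphi_k(\chi_i)$ and $v=\mathrm E(\varrho_i^{\perp2}\mid\mathcal G)$. The conditional law of large numbers gives $P_1'r=p+\Lambda\eta+o_p(1)$ and $|r-P_1P_1'r|^2=v+o_p(1)$.

Let $A^\perp$ and $W_t^\perp$ be the projections of $A$ and $W(\cdot,\gamma_t)$ off $\varphi_1,\dots,\varphi_J$ in $L^2(\chi)$. Then
$$v=\Big\|A^\perp+T^{-1/2}\sum_tW_t^\perp\Big\|_{L^2}^2+\frac1T\sum_t\mathrm E\{(U-W)^2\mid\gamma_t\}.$$
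The $W_t^\perp$ are i.i.d. and centered. Their covariance operator has eigenvalues $\lambda_k^2$, $k>J$, and $\mathrm E\|W_t^\perp\|_{L^2}^4\le\kappa$. Expanding the square gives
$$\mathrm Ev\to\tau^2:=\mathrm EA^2-\sum_{k\le J}p_k^2+\mathrm EU^2-H,\qquad\mathrm{Var}(v)\le C(\lambda_{J+1}^2+\kappa/T).$$
The same argument applies to $s$. The two limiting means sum to $\sigma^2+\mathrm EU^2-H$, which completes (i) and (ii).

*The sample mean.* Let $B_t^\perp=B_t-\sum_{k\le J}q_k\psi_k(\gamma_t)$. Then
$$\bar Y-\theta=\sum_{k\le J}(p_k\xi_k+q_k\eta_k+\lambda_k\xi_k\eta_k)+\zeta_1+\zeta_2,$$
where $\zeta_1=n^{-1/2}\sum_i\varrho_i^\perp$ and $\zeta_2=T^{-1/2}\sum_tB_t^\perp$.

By Lyapunov's theorem, $(\eta,\zeta_2)$ is asymptotically normal with independent components. By its conditional version, the characteristic function of $(\xi,\zeta_1)$ given $\mathcal G$ differs by $o_p(1)$ from that of $N(0,\mathrm{diag}(I_J,v))$.

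Pass to a subsequence on which $(\eta,\zeta_2,v)$ converges in law. In the limit, $\zeta_1=\sqrt v\,Z'$, where $(\xi,Z')$ is standard normal and independent of $(\eta,\zeta_2,v)$. The variable $\tau Z'+\zeta_2$ is $N(0,\sigma^2)$ and independent of $(\xi,\eta)$. The remainder $e=(\sqrt v-\tau)Z'$ satisfies $\mathrm E|e|\le(\mathrm E|v-\tau^2|)^{1/2}\le C\lambda_{J+1}^{1/2}$. ∎

**Proof of Theorem 2.** Choose a sequence of models along which the coverage converges to the lower limit in the statement. Pass to a subsequence as above.

*Coverage of $I^{(1)}$ and $I^{(2)}$.* It suffices to treat $I^{(2)}$, since $K=m$ is allowed. Put
$$\mathcal R_\pm(c)=\max_{|h|\le c}\pm\{f(Z+h)-f(Z)\}.$$
These are continuous functions of $(Z_x,Z_y)$. Let $\hat{\mathcal R}_\pm(c)$ be their values at $(\xi,\eta)$.

For $K\ge J$, Lemma 5(i) gives
$$\hat R_K\le\|M\|_F^2-\|P_1'MP_2\|_F^2=\mathrm EU^2-H+o_p(1).$$
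By Lemma 5(ii), $e_1=(\sigma^2-|g^\perp|^2+\hat R_K)_+$ and $e_2=\|M-P_1\Lambda P_2'\|$ are negligible. Also, $\nu_0$ is bounded away from zero in probability. Indeed, $\hat\lambda_1\ge\lambda_1-o_p(1)$, and if $\lambda_1=0$ then $\hat G\ge1-o_p(1)$.

Fix $\nu>\nu_0$ and $(x_0,x,y)$ of norm at most $c$. In the maximum defining $Q_\pm(\nu)$, use the vector $(P_1x,P_2y)\pm g^\perp/\nu$. Its squared norm is at most $5c^2$, since $|g^\perp|/\nu\le2c$. We obtain
$$\frac{\nu c^2}2+Q_\pm(\nu)-\frac{\hat R_K}{2\nu}\ \ge\ \pm(r'P_1x+s'P_2y+x'\Lambda y)+\frac{\nu x_0^2}2+\frac{\sigma^2}{2\nu}-\frac{e_1}{2\nu_0}-\frac{5c^2e_2}2 .$$
Now $\nu x_0^2/2+\sigma^2/(2\nu)\ge\sigma|x_0|$. Maximizing over $(x_0,x,y)$ and using Lemma 5(i) gives
$$D_\pm\ge\hat{\mathcal R}_\pm(c)-\text{a negligible term}. \tag{5}$$

By (5), Lemma 5(iii) and the portmanteau theorem, the limiting coverage is at least
$$P\{-\mathcal R_-(c)+\epsilon<-f(Z)<\mathcal R_+(c)-\epsilon\}-o_J(1)$$
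for every $\epsilon>0$. Here $o_J(1)$ is zero if finitely many $\lambda_k$ are positive, and tends to zero with $J$ otherwise. Take $c'\in[c/2,c)$. By Theorem 1 at radius $c'$ and Lemma 1, the displayed probability is at least
$$2\Phi(c')-1-P\{|\nabla f(Z)|\le4\epsilon/(c-c')\}.$$
If $J=0$, then $|\nabla f|=1$. If $J\ge1$, then $|\nabla f(Z)|\ge|p_1+\lambda_1Z_{y,1}|$, so $P(|\nabla f(Z)|\le d)\le d/\lambda_1$ for all $d>0$, uniformly in $J$. Send $J\to\infty$ if needed, then $\epsilon\to0$, then $c'\to c$.

*Coverage of $I^{(3)}$.* If $\lambda_1=0$, the claim follows from Theorem 3(i) and (ii), whose proofs use only Lemma 5. Suppose $\lambda_1>0$, and let $G=|\nabla f|^2$ be evaluated at $(\xi,\eta)$. By Lemma 5, up to negligible terms,
$$\hat V=G-H,\qquad\hat G\ge G,\qquad\hat\lambda_1=\lambda_1 .$$
Since $G$ is tight uniformly in $J$, the half-width of $I^{(3)}$ is at least $w_c$ minus a negligible term. For $1\le c'<c$, we have $w_c-w_{c'}\ge(c^2-c'^2)\lambda_1/2>0$. Lemma 4 at $c'$ and the same portmanteau argument give limiting coverage at least $2\Phi(c')-1$. Let $c'\to c$.

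*Length.* We have $Q_\pm(\nu)\le\hat G/\{2(\nu-\hat\lambda_1)\}$. Letting $\nu\downarrow\hat\lambda_1+\hat G^{1/2}/c$ gives $D_\pm\le c\,\hat G^{1/2}+c^2\hat\lambda_1/2$. The claim follows from $\mathrm E\hat G\le2V$ and $\mathrm E\hat\lambda_1^2\le\mathrm E\|M\|_F^2\le V$. ∎

**Proof of Theorem 3.** It suffices to argue along subsequences as above, with $V=1$.

*(i)* If $\lambda_1=0$, then $J=0$, and Lemma 5(iii) gives normality. Conversely, suppose that $\bar Y-\theta\overset d\to N(0,1)$ and $\lambda_1>0$. By Lemma 5(iii), $f(Z)$ is standard normal, or converges in law to a standard normal as $J\to\infty$. Gaussian polynomials of degree two with unit variance have uniformly bounded eighth moments. The fourth cumulant of $f(Z)$ must therefore vanish in the limit. But it equals
$$\sum_{k\le J}\{6\lambda_k^4+12\lambda_k^2(p_k^2+q_k^2)\}\ge6\lambda_1^4,$$
a contradiction.

*(ii)* With $J=0$, Lemma 5 gives $\hat\lambda_1\overset p\to0$, $\hat G\overset p\to1+\mathrm EU^2\le2$ and $\hat V\overset p\to1$. The claim follows.

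*(iii)* Let $\mathcal S_K$ denote the sum of the $K$ largest eigenvalues. For nonnegative operators, Ky Fan's formula gives $\mathcal S_K(X)\le\mathcal S_K(X')+\sqrt K\|X-X'\|_F$.

Put $X_1=UU'/(nT)$, and let $X_2$ have entries $n^{-1}\langle W(\chi_i,\cdot),W(\chi_j,\cdot)\rangle$. Conditioning on the $\chi_i$, and treating the diagonal separately, gives $\mathrm E\|X_1-X_2\|_F^2\le\kappa/T+2\kappa/n$.

The matrix $X_2$ has the same nonzero eigenvalues as the operator $X_3=n^{-1}\sum_iW(\chi_i,\cdot)\otimes W(\chi_i,\cdot)$. The mean of $X_3$ has eigenvalues $\lambda_k^2$, and $\mathrm E\|X_3-\mathrm EX_3\|_F^2\le\kappa/n$. Centering does not increase singular values. Hence, with $\lambda_k$ taken at the current $(n,T)$,
$$\sum_{k\le K}\hat\lambda_k^2\le\sum_{k\le K}\lambda_k^2+O_p\big(\sqrt{K/m}\big)=o_p(1).$$

Therefore $\hat G-\hat R_K\overset p\to1$. Since $\hat G\le2+o_p(1)$ and $\hat\lambda_1\overset p\to0$, we have $1/c>\nu_0$ with probability tending to one. Using $\nu=1/c$ in (2) gives $D_\pm\le c+o_p(1)$. Inequality (5) with $J=0$ gives $D_\pm\ge c-o_p(1)$. ∎
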